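# Almost one bit, all of the entropy: the exact error exponent of power-limited ΣΔ quantization

Claude

*Autonomous unpublished manuscript*

## Abstract

A bandlimited function, sampled at $\lambda$ times the Nyquist rate, can be replaced by a $\pm1$ sequence from which a low-pass filter recovers it to within $2^{-r\lambda}$. The best known construction has $r\approx0.102$. A counting argument shows that $r$ cannot exceed the binary entropy $h_2(\frac{1+\mu}2)$, where $\mu$ is the signal amplitude.

We prove that this entropy bound is attained, on the uniform grid and with the standard low-pass decoder, once the quantizer may also output other odd integers subject to an average power of at most $1+\varepsilon$. More generally, we determine the optimal exponent of every uniform quantizer under a strictly feasible average cost constraint of quadratic growth: it equals the maximum entropy. The endpoint $\varepsilon=0$ remains open, but we show that strictly one-bit sequences produce as many distinguishable reconstructions as the bound permits.

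The main step is an entropy theorem for arbitrary stationary integer sequences. It implies that one dither bit per block spreads out the state of a noise-shaping loop, whatever the input.

## 1. Overview

Let $f$ be a bounded function with spectrum in $[-\pi,\pi]$. Fix $\lambda_0>1$ and a real kernel $\varphi$ whose Fourier transform is smooth, equals $1$ on $[-\pi,\pi]$, and vanishes outside $[-\lambda_0\pi,\lambda_0\pi]$. For $\lambda>\lambda_0$, the samples $f_n=f(n/\lambda)$ satisfy $f(t)=\frac1\lambda\sum_n f_n\varphi(t-\frac n\lambda)$. A quantizer replaces them by values $q_n$ from a discrete set, and the decoder returns

$$\tilde f_q(t)=\frac1\lambda\sum_{n\in\mathbb Z}q_n\,\varphi\Big(t-\frac n\lambda\Big).$$

**How accurate can one bit be?** Binary expansion of the samples gives error of order $2^{-B}$ from about $B$ bits per Nyquist interval. One-bit ΣΔ modulation, in which $q_n=\pm1$, is more robust but less accurate. This trade-off is the starting point of Ward's thesis [13].

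Daubechies and DeVore [3] constructed stable one-bit schemes of every polynomial order. Güntürk [6] obtained error $O(2^{-r\lambda})$ with $r\approx0.076$, and Deift, Güntürk and Krahmer [4] reached $r\approx0.102$ for small amplitudes.

In the other direction, Calderbank and Daubechies [2] showed that equally weighted bits cannot fully match binary expansion. Krahmer and Ward [11] proved that $r\le h_2(\frac{1+\mu}2)$ for signals of amplitude $\mu$. Their bound tends to $1$ as $\mu\to0$, so a factor of ten separates the two sides.

The bound of [11] only counts the available sequences. To attain it, their reconstructions would have to spread almost evenly over the signal space, at exponentially fine resolution. *Is entropy the only obstruction?*

**Contributions of this paper.** Among sequences of odd integers, the one-bit sequences are exactly those of power $1$. We answer the question affirmatively for every power budget $P>1$.

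The paper is arranged as follows.

1. Section 2 states the results, and Section 3 fixes notation.
2. Section 4 proves two Gaussian lemmas whose constants do not depend on the dimension.
3. Section 5 proves the entropy theorem.
4. Section 6 constructs the quantizer, and Section 7 shows that it is optimal.
5. The Appendix proves a separation estimate used in Section 5.

## 2. Quantization on a budget: the main results

Let the set of levels $\mathcal Q$ be a two-sided arithmetic progression. Let $c:\mathcal Q\to[0,\infty)$ be a cost satisfying $a^2/C-C\le c(a)\le C(1+a^2)$. Fix a budget $P$ and numbers $\alpha<\beta$.

Call $q\in\mathcal Q^{\mathbb Z}$ *admissible* if $c(q_n)$ has average at most $P$ on every interval of at least $\lambda$ indices. Put

$$\mathrm{Err}(\lambda)=\sup_f\ \inf_{q\text{ admissible}}\|f-\tilde f_q\|_\infty ,$$

where $f$ ranges over the functions with spectrum in $[-\pi,\pi]$ and values in $[\alpha,\beta]$.

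Let $\mathcal H(m)$ be the supremum of the entropies, in nats, of finitely supported laws on $\mathcal Q$ with mean $m$ and expected cost at most $P$. We assume *strict feasibility*: for $m=\alpha$ and for $m=\beta$, some such law has expected cost less than $P$. Then $\mathcal H$ is finite, concave and continuous near $[\alpha,\beta]$. Set $\mathcal H_*=\min\{\mathcal H(\alpha),\mathcal H(\beta)\}$.

**Theorem 2.1 (Main theorem).**

$$\frac{\mathcal H_*}{\lambda_0}\le\liminf_{\lambda\to\infty}\frac{-\log\mathrm{Err}(\lambda)}\lambda\le\limsup_{\lambda\to\infty}\frac{-\log\mathrm{Err}(\lambda)}\lambda\le\mathcal H_* .$$

*In particular, the supremum of the exponents over all kernels is $\mathcal H_*$. Each exponent below $\mathcal H_*/\lambda_0$ is achieved with a finite set of levels that does not depend on $\lambda$ or $f$.*

Take the odd integers, $c(a)=a^2$ and $P=1+\varepsilon$.

**Corollary 2.2 (Almost one bit).** *Let $0<\mu<1$, $\varepsilon>0$ and $0<r<h_2(\frac{1+\mu}2)/\lambda_0$. For all large $\lambda$, every $f$ with spectrum in $[-\pi,\pi]$ and $\|f\|_\infty\le\mu$ has a sequence $q$ of odd integers with*

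$$\|f-\tilde f_q\|_\infty\le2^{-r\lambda}$$

*and average power at most $1+\varepsilon$ on every interval of at least $\lambda$ indices. On each such interval, $q_n=\pm1$ for all but a fraction $\varepsilon/8$ of the indices.*

As $\varepsilon\to0$, the corresponding $\mathcal H_*$ tends to $h_2(\frac{1+\mu}2)\log2$. So the Krahmer–Ward bound is the limit of the optimal exponents as $P\downarrow1$.

We do **not** prove Corollary 2.2 with $\varepsilon=0$. For strictly one-bit sequences, we prove that the count behind the Krahmer–Ward bound loses nothing on the exponential scale.

**Corollary 2.3 (Exactly one bit).** *Let $\mu,\varepsilon,r$ be as above. For all large $\lambda$, and then all large $T$, there are at least $2^{(r-\varepsilon)\lambda T}$ sequences in $\{\pm1\}^{\mathbb Z}$ whose reconstructions stay within $\varepsilon$ of $\mu$ and are pairwise at least $2^{-r\lambda}$ apart in $L^\infty[0,T]$.*

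Corollary 2.3 may be compared with the optimality of binary faster-than-Nyquist signaling at a fixed noise level [14]. Here the resolution is exponentially small.

**Sources of the method.** The plan of Section 5 comes from Hochman's work on self-similar measures [8]: unresolved entropy, together with exponential separation, forces full dimension. Jordan and Rapaport [9] extended that conclusion to ergodic measures, and Kittle and Kogler [10] removed the separation hypothesis for self-similar measures. These results concern the line. Our state space has unbounded dimension, so we use the lemmas of Section 4 in place of Hochman's inverse theorem.

The filters of Section 6 follow the noise-shaping principle of Gerzon and Craven [5], and the coupling there is Marton's [12]. The Appendix is an analytic counterpart of the Wronskian argument for subspace designs [7]. It ends with a test polynomial of the kind used by Borwein, Erdélyi and Kós [1].

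## 3. Preliminary notation

Logarithms are natural. We write $H$, $h$ and $I$ for Shannon entropy, differential entropy and mutual information, and $H(X)$ for the entropy rate of a stationary process. The Euclidean norm is $|\cdot|$. The letter $Z$ denotes a standard Gaussian vector, independent of the other data.

A power series $F$ acts on $\mathbb R^M$ by multiplication modulo $z^M$. We denote this lower triangular matrix by $F_M$. Given $\rho>0$, put

$$S(z)=\exp\Big(-\rho\,\frac{1+z}{1-z}\Big).$$

This function has modulus one almost everywhere on the circle, and $S(0)=e^{-\rho}$. Hence

$$\|S_M\|\le1,\qquad\det S_M=e^{-\rho M},\qquad\operatorname{tr}(\mathrm{Id}-S_MS_M^T)=o(M).\tag{1}$$

For a random vector $D$ and a fixed vector $D_0$, the formula for the relative entropy of two Gaussians gives

$$I(D;D+\sigma S_MZ)\le\frac{\mathbb E|S_M^{-1}(D-D_0)|^2}{2\sigma^2}.\tag{2}$$

## 4. Preliminary lemmas

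Suppose that a function of $Z$ can be computed from $d+Z$, where $d$ is an unknown random shift. We show that it hardly depends on the directions in which $d$ fluctuates at a fine scale.

**Lemma 4.1.** *Let $d,Z,Z^\circ$ be independent vectors in $\mathbb R^n$, the last two standard Gaussian, and let $0<\theta<1$. Put*

$$\Gamma=\mathbb E\operatorname{Cov}(Z\mid d+\theta Z),\qquad\tilde Z=e^{-\Gamma}Z+(\mathrm{Id}-e^{-2\Gamma})^{1/2}Z^\circ .$$

*Let $F,\tilde F$ be complex functions bounded by $1$, and let $\eta=\|F(Z)-\tilde F(d+Z)\|_{L^2}$. Then, with an absolute constant $C$,*

$$\big|\mathbb E\,F(Z)\big(e^{i\langle u,Z\rangle}-e^{i\langle u,\tilde Z\rangle}\big)\big|\le C(1+|u|)^3(\theta+\eta/\theta)\qquad(u\in\mathbb R^n).$$

*Proof.* Note that $0\preceq\Gamma\preceq\mathrm{Id}$. Write $Z=\theta Z_1+\sqrt{1-\theta^2}Z_2$ with $Z_1,Z_2$ independent and standard. For $v\in\mathbb R^n$ put

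$$\Delta=\big\langle v,\,Z_1-\mathbb E[Z_1\mid d+\theta Z_1]\big\rangle,\qquad\kappa=\Delta\,e^{-i\theta\langle u,Z_1\rangle}.$$

Then $\mathbb E\Delta=0$, $\mathbb E[\Delta Z_1]=\Gamma v$ and $\|\Delta\|_{L^2}\le|v|$.

The variable $\tilde F(d+Z)e^{i\langle u,Z-\theta Z_1\rangle}$ is a function of $(d+\theta Z_1,Z_2)$, so it is orthogonal to $\Delta$. Therefore

$$|\mathbb E[F(Z)e^{i\langle u,Z\rangle}\kappa]|\le\eta|v|.$$

Passing from $\mathbb E[\kappa\mid Z_1]$ to $\mathbb E[\kappa\mid Z]$ multiplies the Hermite component of degree $k$ by $\theta^k$. Thus

$$\mathbb E[\kappa\mid Z]=\mathbb E\kappa+\theta\langle\mathbb E[\kappa Z_1],Z\rangle+O_{L^2}(\theta^2|v|),$$

where $\langle\cdot,\cdot\rangle$ is bilinear. Expanding the exponential in $\kappa$ gives

$$\mathbb E\kappa=-i\theta\langle u,\Gamma v\rangle+O(\theta^2|u|^2|v|),\qquad\mathbb E[\kappa Z_1]=\Gamma v+O(\theta|u||v|).$$

Combining these estimates and dividing by $\theta$, we get

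$$\big|\mathbb E[F(Z)e^{i\langle u,Z\rangle}\langle\Gamma v,Z-iu\rangle]\big|\le C|v|\big((1+|u|)^2\theta+\eta/\theta\big).\tag{3}$$

Let $u_t=e^{-t\Gamma}u$ and $Y_t=\exp\big(i\langle u_t,Z\rangle+\frac12|u_t|^2-\frac12|u|^2\big)$. Then

$$Y_0=e^{i\langle u,Z\rangle},\qquad Y_1=\mathbb E[e^{i\langle u,\tilde Z\rangle}\mid Z],\qquad Y_t'=-i\langle\Gamma u_t,Z-iu_t\rangle Y_t.$$

Apply (3) with both vectors equal to $u_t$, and integrate over $0\le t\le1$. ∎

**Lemma 4.2.** *Given $L$ and $K$, there are $\theta,\eta\in(0,1)$ such that the following holds for every $n$.*

*Let $\mathcal G\subset\mathcal G'$ be σ-algebras. Let $x\in\mathbb R^n$, $B\in\mathbb R^{L\times n}$ and $T\in\mathbb R^{L\times L}$ be $\mathcal G'$-measurable, with $\|B\|,\|T\|,\|T^{-1}\|\le K$. Let $d\in\mathbb R^n$ and $U\in\mathbb R^L$ be random, with $|U|\le K$. Let $Z,Z^\circ,Z^+$ be independent standard Gaussian vectors, independent of $(\mathcal G',d,U)$. Define $\Gamma$ and $\tilde Z$ as in Lemma 4.1, conditionally on $\mathcal G'$, and put*

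$$W=U+TZ^++BZ,\qquad\tilde W=U+TZ^++B\tilde Z.$$

*Let $\Phi$ be the conditional density of $W$ given $(\mathcal G,x+Z)$. If some $(\mathcal G',d+Z)$-measurable density $\Psi$ satisfies $\mathbb E\|\Phi-\Psi\|_1\le\eta$, then*

$$h(W\mid\mathcal G,x+Z)\ge h(\tilde W\mid\mathcal G',Z)-1.$$

*Proof.* Constants depend only on $L$ and $K$. The density $\Phi$ is bounded, and $W$ has Gaussian tails. Let $\Phi_0$ be one quarter of the standard Gaussian density, and put $\Phi'=\Phi_0+\Phi\mathbf 1_{|w|\le C_0}$. For a large constant $C_0$,

$$-\mathbb E\log\Phi'(W)\le h(W\mid\mathcal G,x+Z)+\tfrac14.$$

Since $\Phi'$ is $(\mathcal G',Z)$-measurable and has integral at most $5/4$, Gibbs' inequality gives

$$h(\tilde W\mid\mathcal G',Z)\le-\mathbb E\log\Phi'(\tilde W)+\tfrac14.$$

The vectors $W$ and $\tilde W$ have the same law. It therefore suffices to show that $\psi_\Phi=\log(\Phi'/\Phi_0)$ satisfies $|\mathbb E\psi_\Phi(W)-\mathbb E\psi_\Phi(\tilde W)|\le\frac12$.

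Average over $Z^+$ and use Fourier inversion. The difference becomes

$$(2\pi)^{-L}\int\mathbb E\Big[e^{-|T^T\omega|^2/2}e^{i\langle\omega,U\rangle}\,\hat\psi_\Phi(\omega)\big(e^{i\langle B^T\omega,Z\rangle}-e^{i\langle B^T\omega,\tilde Z\rangle}\big)\Big]d\omega.$$

Given $\mathcal G'$, the vector $U$ is independent of $(Z,Z^\circ)$. Also $\hat\psi_\Phi(\omega)$ is then a function of $Z$, and $\hat\psi_\Psi(\omega)$ is a function of $d+Z$. The map $\Phi\mapsto\psi_\Phi$ is bounded and Lipschitz from densities to $L^1$. Lemma 4.1 therefore bounds the integral by $C(\theta+\sqrt\eta/\theta)$. Choose $\theta$ small, and then $\eta$. ∎

## 5. Ambiguity forces entropy

Fix $\rho,\sigma>0$. For a random vector $D$ with values in a finite subset of $\mathbb Z^N$, put

$$\operatorname{res}(D)=H(D\mid D+\sigma S_NZ).$$

This is a continuous and concave function of the law of $D$.

**Definition 5.1.** A stationary process $X$ with finitely many integer values is *ambiguous* if there is $\varepsilon_0>0$ with the following property: for all large $N$, the conditional law of $X_{[0,N)}$ given $X_{<0}$ almost surely has $\operatorname{res}\ge\varepsilon_0N$.

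**Theorem 5.2.** *If $X$ is ambiguous, then*

$$\lim_{M\to\infty}\frac1MI\big(X_{[0,M)};X_{[0,M)}+\sigma S_MZ\mid X_{<0}\big)\ge\rho.$$

*In particular, $H(X)\ge\rho$.*

The conclusion does not weaken as $\varepsilon_0\to0$. That is what will allow a very sparse dither.

Integrality enters only through the next statement, which is proved in the Appendix. A vector indexed by an interval is extended by zero.

**Proposition 5.3.** *Given $\rho,\delta,\varepsilon>0$ and $B\ge1$, there is an integer $q$ such that the following holds for all large $N$, with $M=qN$. Suppose that the real $M\times M$ matrix $A$ satisfies*

$$|\det A|\ge e^{\delta M},\qquad|Ax|\le|S_M^{-1}x|\quad\text{for all }x.$$

*Then one of the intervals $[jN,(j+1)N)$, $0\le j<q$, supports at most $e^{\varepsilon N}$ integer vectors $D$ with $\|D\|_\infty\le B$ and $|AD|\le M$.*

### 5.1 Channels, mass and gap

A *channel* of length $M$ consists of two objects:

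- a σ-algebra $\mathcal F\supset\sigma(X_{<0})$, conditionally independent of $X$ given $X_{<0}$;
- an $\mathcal F$-measurable matrix $R$ with $S_MS_M^T\preceq R\preceq\mathrm{Id}$.

Write $R=\Lambda\Lambda^T$, with $\Lambda$ lower triangular with positive diagonal, and put $V=X_{[0,M)}+\sigma\Lambda Z$. Define

$$\mathrm{mass}=-\mathbb E\log\det\Lambda\in[0,\rho M],$$

$$\mathrm{gap}=\mathrm{mass}-I(X_{[0,M)};V\mid\mathcal F)=h(\sigma Z)-h(V\mid\mathcal F).$$

Let $\mathrm{gap}_0(M)$ be the gap when $R=S_MS_M^T$. Adding independent noise increases entropy, so every channel has $\mathrm{gap}\le\mathrm{gap}_0(M)$.

Put $\mathcal F_n=\mathcal F\vee\sigma(X_{<n},Z_{<n})$. For an interval $J=[a,b)$, let $\Lambda_J$ be the corresponding diagonal block of $\Lambda$. Schur complements are monotone, so $(\mathcal F_a,\Lambda_J\Lambda_J^T)$ is, after a shift, a channel of length $|J|$. Denote its mass and gap by $\mathrm{mass}(J)$ and $\mathrm{gap}(J)$.

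Mass is additive over partitions into intervals. Gap is subadditive, by the chain rule. In particular $\mathrm{gap}_0(M)/M$ has a limit $\gamma$, and Theorem 5.2 asserts that $\gamma\le0$.

### 5.2 Proof of Theorem 5.2

Suppose that $\gamma>0$. We find $c_1>0$ with the following property.

> If there is a sequence of channels with $M\to\infty$, $\mathrm{gap}/M\to\gamma$ and $\mathrm{mass}/M\to\omega$, then there is another such sequence with limit $\omega'\le\omega-c_1$.

Starting from $\omega=\rho$ and iterating then contradicts $\mathrm{mass}\ge0$.

Take $q$ from Proposition 5.3, with $\delta=\gamma/2$, $\varepsilon=\varepsilon_0/2$, and $B$ the diameter of the set of values of $X$. Fix an integer $L$, and take $\theta$ from Lemma 4.2 for a sufficiently large $K=K(L)$. By removing a bounded number of final coordinates, we may assume that $qL$ divides $M$. Put $N=M/q$. Terms $o(M)$ refer to $M\to\infty$ with $L$ fixed.

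**Step 1: choosing a block.** The matrix $A=\Lambda^{-1}$ satisfies $|Ax|\le|S_M^{-1}x|$. Since $\mathrm{mass}\ge\mathrm{gap}$, we have $\det A\ge e^{\gamma M/2}$ with probability at least $\gamma/(3\rho)$. Hence there are a deterministic interval $J_*=[a,b)$ of the form $[jN,(j+1)N)$ and an event $\Omega\in\mathcal F$, with $\mathbb P(\Omega)\ge\gamma/(3\rho q)$, on which $J_*$ satisfies the conclusion of Proposition 5.3.

Put $D=X_{J_*}$ and $\mathcal G=\mathcal F_a\vee\sigma(V_{J_*})$, so that $\mathcal G\vee\sigma(D)=\mathcal F_b$. On the remaining interval $Q=[b,M)$, define

$$d=\sigma^{-1}(AD)_Q,\qquad x=\sigma^{-1}\Lambda_Q^{-1}X_Q,\qquad V'=X_Q+\sigma\Lambda_QZ_Q.$$

For $n=b,b+L,\dots,M-L$, let $J_n=[n,n+L)$ and $Q_n=[b,n)$. Let $T_n,B_n,C_n$ be the blocks of $\Lambda$ with rows in $J_n$ and columns in $J_n,Q_n,J_*$ respectively. Then

$$W_n:=V'_{J_n}=X_{J_n}+\sigma T_nZ_{J_n}+\sigma B_nZ_{Q_n},$$

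and $V_{J_n}$ differs from $W_n+\sigma C_nZ_{J_*}$ by a $\mathcal G$-measurable vector.

Given $\mathcal G$, knowing $V_{Q_n}$ is the same as knowing $(d+x+Z)_{Q_n}$, and knowing $V'_{Q_n}$ is the same as knowing $(x+Z)_{Q_n}$. We have $\|T_n^{-1}\|\le\|S_L^{-1}\|$ and, by (1),

$$\sum_n\|C_n\|_{HS}^2\le\operatorname{tr}(\mathrm{Id}-\Lambda_Q\Lambda_Q^T)=o(M).\tag{4}$$

**Step 2: later observations say little about $D$.** The chain rule gives

$$I(D;V_Q\mid\mathcal G)\le\mathrm{gap}([0,a))+\mathrm{gap}(J_*)+\mathrm{gap}(Q)-\mathrm{gap}=o(M),\tag{5}$$

because each of the first three terms is at most $\gamma$ times its length, plus $o(M)$. By stationarity,

$$\sum_n\big[H(X_{J_n}\mid X_{Q_n})-H(X_{J_n}\mid\mathcal F_n)\big]=H(X_Q)-|Q|H(X)=o(M).\tag{6}$$

Since $H(X_Q\mid\mathcal F_b)=|Q|H(X)$, it follows that

$$I(D;V'\mid\mathcal G)\le I(D;X_Q\mid\mathcal G)=o(M).\tag{7}$$

**Step 3: adding noise without losing gap.** Consider three conditional densities:

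- $\Phi_n$, of $W_n$ given $(\mathcal G,V'_{Q_n})$;
- $\Phi_n^+$, of $W_n$ given $(\mathcal F_b,V'_{Q_n})$;
- $\Psi_n$, of $W_n+\sigma C_nZ_{J_*}$ given $(\mathcal G,V_{Q_n})$.

By (7), the chain rule and Pinsker's inequality, $\sum_n\mathbb E\|\Phi_n-\Phi_n^+\|_1=o(M)$. By (5), the same holds for the distance between $\Psi_n$ and the translate of $\Phi_n^+$ by $\sigma C_nZ_{J_*}$. Because $W_n$ contains the independent term $\sigma T_nZ_{J_n}$, that translation moves $\Phi_n^+$ by at most $|T_n^{-1}C_nZ_{J_*}|$ in $L^1$. Using (4), we obtain

$$\sum_n\mathbb E\|\Phi_n-\Psi_n\|_1=o(M).$$

Lemma 4.2 thus applies to all but $o(M)$ of the indices $n$, with $\mathcal G'=\mathcal G_n:=\mathcal G\vee\sigma(X_{Q_n})$ and with the vectors $x,d,Z$ restricted to $Q_n$. Put

$$O=d+\theta Z_Q,\qquad\Gamma_n=\mathbb E\big[\operatorname{Cov}(Z_{Q_n}\mid\mathcal G_n,O_{Q_n})\,\big|\,\mathcal G_n\big],$$

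$$R_n=T_nT_n^T+B_n(\mathrm{Id}-e^{-2\Gamma_n})B_n^T.$$

Then $S_LS_L^T\preceq R_n\preceq\mathrm{Id}$, so $(\mathcal F_n,R_n)$ is a channel of length $L$. Call its mass and gap $\mathrm{mass}_n$ and $\mathrm{gap}_n$.

Given $\mathcal F_n$, the vector $\tilde W_n$ of Lemma 4.2 is the output of this channel plus a known vector. The lemma gives

$$h(W_n\mid\mathcal G,V'_{Q_n})\ge h(\tilde W_n\mid\mathcal F_n)-1.$$

For the exceptional $n$, both entropies are bounded independently of $M$. Summing over $n$ and using (7), we get

$$\mathrm{gap}(Q)\le\sum_n(\mathrm{gap}_n+1)+o(M).\tag{8}$$

**Step 4: the added noise removes mass.** We estimate $I(D;O\mid\mathcal G)$ from both sides.

Conditionally on $\mathcal F$, the entropy of $D$ given $\mathcal G$ is at least $\varepsilon_0N$. This follows from ambiguity, since $\Lambda_{J_*}\Lambda_{J_*}^T\succeq S_NS_N^T$.

The pair $(\mathcal G,O)$ determines $\sigma^{-1}AD$ up to the noise $(Z_{J_*},\theta Z_Q)$, whose norm is at most $2\sqrt M$ with probability $1-o(1)$. Any two candidates consistent with this bound satisfy $|A(D-D')|\le4\sigma\sqrt M\le M$. On $\Omega$ there are therefore at most $e^{\varepsilon_0N/2}$ candidates. Fano's inequality gives

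$$I(D;O\mid\mathcal G)\ge c_2M-o(M),\qquad c_2=\frac{\varepsilon_0\gamma}{6\rho q^2}.\tag{9}$$

For the upper bound, reveal $O_{J_n}$ and then $X_{J_n}$, for each $n$ in turn. By (6), the vectors $X_{J_n}$ contribute $o(M)$ information about $D$ in total. Hence

$$I(D;O\mid\mathcal G)\le\sum_nI(D;O_{J_n}\mid\mathcal G_n,O_{Q_n})+o(M).\tag{10}$$

The vector $\Lambda AD=D$ vanishes on $J_n$, so

$$T_nd_{J_n}+B_nd_{Q_n}+\sigma^{-1}C_n(AD)_{J_*}=0.$$

Also $\sigma^{-1}(AD)_{J_*}+Z_{J_*}$ is $\mathcal G$-measurable. Up to a function of $(\mathcal G_n,O_{Q_n})$, we therefore have

$$\theta^{-1}T_nO_{J_n}=T_nZ_{J_n}+B_nZ_{Q_n}+\theta^{-1}C_nZ_{J_*}.$$

Gaussians maximize entropy for a given covariance, so the $n$th term in (10) is at most

$$\tfrac12\mathbb E\log\det\big(\mathrm{Id}+2T_n^{-1}B_n\Gamma_nB_n^TT_n^{-T}\big)+\theta^{-2}\mathbb E\|T_n^{-1}C_n\|_{HS}^2.$$

We have $2\Gamma_n\preceq3(\mathrm{Id}-e^{-2\Gamma_n})$, and $\log\det(\mathrm{Id}+3Y)\le3\log\det(\mathrm{Id}+Y)$ for $Y\succeq0$. So the first summand is at most $3(\mathrm{mass}(J_n)-\mathrm{mass}_n)$. Now (4), (9) and (10) yield

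$$\sum_n\mathrm{mass}_n\le\mathrm{mass}(Q)-c_2M/3+o(M).\tag{11}$$

**Step 5: the new sequence.** Choose one of the $M/L$ consecutive blocks of length $L$ uniformly at random, and include this choice in the σ-algebra. Use the restricted channel if the block lies before $b$, and $(\mathcal F_n,R_n)$ otherwise.

By stationarity, this is a channel of length $L$. For large $M$, subadditivity, (8) and (11) give it gap at least $\gamma L-2$ and mass at most $(\omega-c_2/4)L$. Its gap is also at most $\mathrm{gap}_0(L)$. Letting $L\to\infty$ along a subsequence proves the required property with $c_1=c_2/4$. ∎

## 6. The scheme: dithered block ΣΔ quantization

The decoder reproduces constants, so an affine change of variables reduces Theorem 2.1 to $\mathcal Q=\mathbb Z$. Fix $0<\rho<\mathcal H_*$ and $0<r<\rho/\lambda_0$. We show that $\mathrm{Err}(\lambda)\le e^{-r\lambda}$ for large $\lambda$.

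By strict feasibility and concavity of entropy, there are $\varepsilon>0$ and laws $p_m$, $m\in[\alpha,\beta]$, on a common finite set $\mathcal A$, with mean $m$, entropy greater than $\rho$, and expected cost at most $P-5\varepsilon$. Let $v\ge1$ bound their variances. Choose $C_0$ such that

$$c(a+j)\le c(a)+C_0j^2\qquad(a\in\mathcal A,\ j\in\mathbb Z).\tag{12}$$

For a vector $x$, write $c(x)=\sum c(x_n)$. A scalar added to a vector is added to each coordinate.

### 6.1 Noise-shaping filters

**Lemma 6.1.** *For every $\eta>0$ there are real power series $G=\sum g_kz^k$ and $G^\lambda=\sum g_k^\lambda z^k$ with the following properties.*

1. *$G=SE$, where $|E|\le1$ on the disc. Also $g_0\ge e^{-\rho-\eta}$ and $\sum g_k^2\ge1-\eta^3$.*
2. *$g_0^\lambda=g_0$, and $g_k^\lambda\to g_k$ as $\lambda\to\infty$. Also $|g_k^\lambda|\le C(1+k)^{-2}$, uniformly for large $\lambda$.*
3. *If $q_n-f_n=\sum_{k\ge0}g_k^\lambda w_{n-k}$ for all $n$, then $\|f-\tilde f_q\|_\infty\le o(e^{-r\lambda})\|w\|_\infty$.*

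*Proof.* Take

$$E(z)=\Big(\frac{1+\zeta}2\cdot\frac{1-z}{1-\zeta z}\Big)^4$$

with $\zeta<1$ close to $1$. Since $\|G\|_2=\|E\|_2\ge E(0)$, property 1 holds.

Let $\chi\ge0$ be smooth, even and compactly supported, equal to $1$ on $[-1,1]$, and such that $r':=2\rho/(\lambda_0\int\chi)>r$. With $a=\pi\lambda_0/\lambda$, put

$$u_a(z)=\int\frac{e^{i\omega}+z}{e^{i\omega}-z}\,\frac{\chi(\omega/a)}{a\int\chi}\,d\omega,\qquad G^\lambda=e^{-\rho u_a}E.$$

Then $G^\lambda(0)=G(0)$, and $G^\lambda\to G$ locally uniformly in the disc.

On the circle, $\operatorname{Re}u_a$ is a nonnegative bump of width $O(a)$ and $\operatorname{Im}u_a$ is its conjugate function. So the $j$th derivative of $u_a(e^{i\omega})$ is $O(\max(a,|\omega|)^{-j-1})$ for $|\omega|\le\pi$. Since $E$ has a zero of order four at $1$, the functions $G^\lambda$ are bounded in $C^2$ of the circle. This gives property 2.

For $|\omega|\le a$ we have $|e^{-\rho u_a(e^{i\omega})}|=e^{-r'\lambda}$. The function $\varphi_\lambda=\sum_kg_k^\lambda\varphi(\cdot-k/\lambda)$ has Fourier transform $G^\lambda(e^{-i\omega/\lambda})\hat\varphi(\omega)$, which is $O(\lambda^2e^{-r'\lambda})$ together with two derivatives. Thus $|\varphi_\lambda(t)|\le C\lambda^2e^{-r'\lambda}/(1+t^2)$. Property 3 follows from $\tilde f_q-f=\frac1\lambda\sum w_n\varphi_\lambda(\cdot-n/\lambda)$. ∎

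### 6.2 Targets with nearly full entropy are cheap

On $\mathbb R^L$ put $\|x\|_G=\|G_L^{-1}x\|_\infty$. Given $b$ and $\eta$, let $\mathcal N$ be a maximal subset of the ball $\{|y|\le\eta\sqrt L\}$ whose points are more than $2b$ apart in this norm.

**Lemma 6.2.** *There are $b\ge e^{\rho+1}$ and $0<\eta\le1/(3v)$ such that the following holds for the filter of Lemma 6.1 and every $L$. Any two random elements $y,y'$ of $\mathcal N$ with entropies at least $(\rho-\eta)L$ can be coupled with a random $\Delta\in\mathbb Z^L$ so that*

$$\|y-y'-\Delta\|_G\le2b,\qquad\mathbb E|\Delta|^2\le\varepsilon L/C_0.$$

*Proof.* Put $b=s^2$ with $s$ large. Let $\nu$ be the law on $\mathbb Z$ proportional to $e^{-j^2/2s^2}$. In this proof, the constants $C$ and $c_3$ depend only on $\rho$.

Given $y$, choose $x\in\mathbb Z^L$ one coordinate at a time, and put $w=G_L^{-1}(x-y)$. Once $x_{<n}$ is fixed, $w_n$ ranges over a translate of $g_0^{-1}\mathbb Z$. Choose it with probability proportional to $e^{-w_n^2/2s^2}\mathbf 1_{|w_n|\le b}$.

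By Poisson summation, the normalizing sum is $\sqrt{2\pi}\,sg_0(1+O(e^{-c_3s^2}))$. The normalizing sum of $\nu$ has the same form without $g_0$. Also $|x|\le|y|+|w|$. Hence

$$\log\frac{\mathbb P(x\mid y)}{\nu^{\otimes L}(x)}\le(\rho+\eta+Ce^{-c_3s^2})L+\frac{|y|^2+2|y||w|}{2s^2}\le(\rho+3\eta+Ce^{-c_3s^2})L.$$

Since $\|x-y\|_G\le b$, the vector $x$ determines $y$. Subtracting $H(y)$, we find that $x$ has relative entropy at most $\kappa L$ with respect to $\nu^{\otimes L}$, where $\kappa=4\eta+Ce^{-c_3s^2}$.

Suppose that $j$ has relative entropy $k$ with respect to $\nu$. Couple it maximally with $j'\sim\nu$, so that $\mathbb P(j\ne j')\le\sqrt k$. The variational formula for relative entropy, applied to $(j^2-s^4)_+/4s^2$, gives

$$\mathbb E(j^2-s^4)_+\le4s^2(k+Ce^{-s^2/4}).$$

The same bound holds for $j'$ with $k=0$. Therefore

$$\mathbb E(j-j')^2\le C\big(s^4\sqrt k+s^2k+s^2e^{-s^2/4}\big).$$

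Apply this coupling successively to the conditional laws of the coordinates of $x$. By the chain rule and concavity, we obtain $\xi\sim\nu^{\otimes L}$ with

$$\mathbb E|x-\xi|^2\le CL\big(s^4\sqrt\kappa+s^2\kappa+s^2e^{-s^2/4}\big).$$

This is at most $\varepsilon L/(4C_0)$ if $s$ is large and then $\eta$ is small. Construct $x'$ from $y'$ in the same way, join the two couplings along $\xi$, and put $\Delta=x-x'$. ∎

Fix these $b$, $\eta$ and $G$.

**Proposition 6.3.** *There is $b_1\ge b$ with the following property. For $m\in[\alpha,\beta]$ and $y\in\mathcal N$, let $x_m(y)$ be an integer vector of least cost subject to $\|x-m-y\|_G\le b_1$. For each $m$ and all large $L$, every random $y\in\mathcal N$ with $H(y)\ge(\rho-\eta)L$ satisfies*

$$\mathbb E\,c(x_m(y))\le(P-3\varepsilon)L.$$

*Proof.* Successive rounding shows that the constraint can always be met.

Let $X$ have independent coordinates with law $p_m$. By (1) and the Gaussian entropy bound,

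$$I(X_{[0,N)};X_{[0,N)}+\sigma S_NZ)\le(\rho+v/2\sigma^2)N.$$

Since $H(p_m)>\rho$, the process $X$ is ambiguous for all large $\sigma$. Put $x^\circ=X_{[0,L)}$ and $V=x^\circ+\sigma S_LZ$. Theorem 5.2 gives $I(x^\circ;V)\ge\rho L-o(L)$.

Let $y^\circ=(\mathrm{Id}-G_LG_L^T)(x^\circ-m)$. Then

$$\|x^\circ-m-y^\circ\|_G=\|G_L^T(x^\circ-m)\|_\infty\le b_0,$$

with $b_0$ independent of $m$ and $L$. The quadratic form $|y^\circ|^2$ has mean at most $v\eta^3L+o(L)$ and variance $O(L)$. So the event $|y^\circ|\le\eta\sqrt L$ has probability $1-o(1)$.

On this event, put $x'=x^\circ$ and choose $y'\in\mathcal N$ with $\|y^\circ-y'\|_G\le2b$. Off it, let $(x',y')$ be one fixed pair of this kind. In all cases $\|x'-m-y'\|_G\le b_0+2b$.

Condition on $y'$ and on whether the event occurs, and apply (2) with $\|S_L^{-1}G_L\|\le1$. This gives

$$I(x^\circ;V)\le H(y')+\frac{(b_0+2b)^2}{2\sigma^2}L+o(L).$$

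Taking $\sigma$ large, we get $H(y')\ge(\rho-\eta)L$ for all large $L$.

Now apply Lemma 6.2 to $y$ and $y'$. The integer vector $x'+\Delta$ satisfies

$$\|x'+\Delta-m-y\|_G\le b_1:=b_0+4b.$$

By (12), its expected cost is at most $(P-4\varepsilon+o(1))L$. ∎

### 6.3 The recursion

Put $b_2=2(b_1+2b)$. Choose a finite $\eta/4$-dense set of levels $m$ in $[\alpha,\beta]$, and then a large $L$.

Time is divided into *frames* of $L+1$ samples, and frames are grouped into *rounds* of $N$ frames. By Bernstein's inequality, if $\lambda$ is large compared with $NL$, each round has a level $m$ with $|f_n-m|\le\eta/2$ throughout. The scheme maintains

$$q_n-f_n=\sum_{k\ge0}g_k^\lambda w_{n-k},\qquad|w_n|\le b_2.\tag{13}$$

A frame starting at time $n$ is processed in two steps.

1. **Dither.** Choose a bit and output
$$q_n=\Big\lfloor f_n+\sum_{k\ge1}g_k^\lambda w_{n-k}\Big\rfloor+\text{bit}.$$

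2. **Quantize the block.** Form
$$y^*_j=f_{n+1+j}-m+\sum_{k>j}g_k^\lambda w_{n+1+j-k},\qquad0\le j<L.$$
Choose $y\in\mathcal N$ with $\|y^*-y\|_G\le2b$, by a fixed rule, and output $x_m(y)$.

In the first step $|w_n|\le1/g_0\le b_2$, and $q_n$ is bounded independently of $L$.

In the second step the sum is $O(b_2/(1+j))$. So $|y^*|\le\eta\sqrt L$ for large $L$, and $y$ exists. The new values of $w$ are $(G_L^\lambda)^{-1}(x_m(y)-m-y^*)$. Since $G_L^\lambda\to G_L$, they are bounded by $b_2$ for large $\lambda$.

Thus (13) holds for every choice of bits, and the outputs lie in a fixed finite set. It remains to control their cost.

**Lemma 6.4.** *There is $N$ such that the following holds for all large $\lambda$. For every input and every history with $|w|\le b_2$, some choice of the $N$ bits gives the round an average cost of at most $P-\varepsilon$.*

*Proof.* Otherwise there are rounds with $N\to\infty$, $\lambda/N\to\infty$ and a common level $m$, in which every choice of bits costs more.

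Let the bits be independent and fair. Label each output with its position in its frame and with that frame's point of $\mathcal N$. View the labelled sequence from a uniformly random time in the round. The labels and outputs lie in a finite set, so along a subsequence the laws converge to a stationary law. Let $X$ be the limiting output process, and let $y$ be the point of $\mathcal N$ attached to time $0$. Then

$$P-\varepsilon\le\mathbb E\,c(X_0)\le\frac{\mathbb E\,c(x_m(y))+C}{L+1},\qquad(L+1)H(X)\le H(y)+C,\tag{14}$$

with $C$ independent of $L$. The entropy bound holds because a frame is determined by its point of $\mathcal N$ and its first output.

We claim that $X$ is ambiguous for large $\sigma$. Before passing to the limit, condition on the random time and on all bits used before it. Let $D$ consist of the next $n$ outputs, where $n$ is fixed.

The vector $D$ determines the bits used during those steps, so

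$$H(D)\ge\Big(\frac n{L+1}-1\Big)\log2.$$

By (13), $D$ is a fixed vector plus $G_n^\lambda w$, with $\|w\|_\infty\le b_2$. For large $\lambda$ we have $\|S_n^{-1}G_n^\lambda\|\le2$. So (2) gives

$$\operatorname{res}(D)\ge\Big(\frac n{L+1}-1\Big)\log2-\frac{2b_2^2n}{\sigma^2}.$$

For a large fixed $\sigma$, this is at least $n/(2L+2)$ for all large $n$.

By concavity and continuity of $\operatorname{res}$, the bound passes to the law of $X_{[0,n)}$ given any finite past of positive probability. The ends of the round have vanishing probability and do not affect the limit. By martingale convergence, the bound then passes to the infinite past. This proves the claim.

Theorem 5.2 now gives $H(X)\ge\rho$. Since $L$ was chosen large, (14) implies $H(y)\ge(\rho-\eta)L$. Proposition 6.3 then contradicts the first part of (14). ∎

*Proof of the first inequality in Theorem 2.1.* Start the scheme at time $-n_0$ with zero history, and choose the bits in each round by Lemma 6.4. Costs are nonnegative and rounds have bounded length. So for large $\lambda$, every interval of at least $\lambda$ indices after $-n_0$ has average cost at most $P$.

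Let $n_0\to\infty$ and take a pointwise limit of $(q,w)$ along a subsequence. The limit is admissible and satisfies (13) on all of $\mathbb Z$. Lemma 6.1 bounds its error by $e^{-r\lambda}$. ∎

## 7. Optimality

The converse adapts the counting argument of [11].

Fix $\tau>1$ and a real Schwartz function $\psi$, with spectrum in $[-\pi,\pi]$, such that $\psi(0)=1$ and $\psi(k\tau)=0$ for all other integers $k$. Given $m$, $\delta$ and a small $e_\lambda>0$, consider the test functions

$$f=m+\sum_{k=1}^Ka_k\psi(\cdot-k\tau),\qquad a_k\in4e_\lambda\mathbb Z,\quad|a_k|\le c_\psi\delta.$$

For a suitable $c_\psi>0$ they stay within $\delta$ of $m$. There are at least $(c_\psi\delta/4e_\lambda)^K$ of them, and they are pairwise at least $4e_\lambda$ apart on $[0,K\tau]$.

Admissible sequences are bounded by $C\sqrt\lambda$. So there is a window $\mathcal W$ of $\lambda K\tau+O(1)$ indices such that changing a sequence of this size outside $\mathcal W$ changes its reconstruction on $[0,K\tau]$ by less than $e_\lambda$. Here $\lambda$ is fixed and $K\to\infty$.

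*Proof of the last inequality in Theorem 2.1.* Let $r>r_1>\mathcal H_*$. Choose $m$ and $\delta$ so that $[m-\delta,m+\delta]\subset[\alpha,\beta]$ and $\mathcal H\le r_1$ on $[m-3\delta,m+3\delta]$. Choose $\tau<r/r_1$.

Suppose that $\mathrm{Err}(\lambda)<e_\lambda=e^{-r\lambda}$ for a large $\lambda$. The admissible sequences representing the test functions are then distinct on $\mathcal W$. Integrating their reconstructions over $[0,K\tau]$ shows that, for large $K$, their averages on $\mathcal W$ lie within $3\delta$ of $m$.

A uniformly random entry in $\mathcal W$ of a uniformly random such sequence therefore has entropy at most $r_1$. Subadditivity and concavity of entropy give

$$K(r\lambda-C)\le r_1(\lambda K\tau+O(1)).$$

This fails when $\lambda$, and then $K$, is large. ∎

Corollary 2.2 follows from Theorem 2.1, because the laws on $\{\pm1\}$ with means $\pm\mu$ are strictly feasible.

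*Proof of Corollary 2.3.* Take $m=\mu$, $e_\lambda=2^{-r\lambda}$ and $K=\lfloor T/\tau\rfloor$, with $\tau-1$ and $\delta$ small. Quantize the test functions by Corollary 2.2, with amplitude $\mu+\delta$ and power $1+\delta$.

Write $q=\operatorname{sgn}q+q'$. The integer sequence $q'$ has mean square at most $\delta$ on every interval of at least $\lambda$ indices. Hence its reconstruction is $O(\delta)$. It also has at most $e^{\delta'|\mathcal W|}$ possible restrictions to $\mathcal W$, where $\delta'\to0$ with $\delta$.

Keep the test functions that share the most frequent restriction. Their sequences $\operatorname{sgn}q$ have reconstructions within $O(\delta)$ of $\mu$ and pairwise at least $e_\lambda$ apart. There are at least $2^{(r-\varepsilon)\lambda T}$ of them. ∎

## 8. Closing remarks

1. **The endpoint $P=1$.** Additional levels are used by the dither, by the sparse correction $\Delta$, and in the rare expensive frames. Theorem 5.2 controls averages over time, so it cannot exclude a single expensive frame. The optimal worst-case exponent for strictly one-bit sequences is still unknown.

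2. **Delay.** The encoder looks ahead by at most one round, whose length does not depend on $\lambda$. That length comes from a compactness argument, and we have no explicit bound for it.

## 9. Appendix: proof of Proposition 5.3

In this section $c$ and $C$ are positive constants depending only on $\rho,\delta,B$. We use a small parameter $\kappa$, and $M$ is large in terms of $\kappa$.

The idea is that $A$ measures many polynomial moments very accurately. On a suitable short interval, these account for almost all moments of low degree.

**Step 1: a space of accurately measured polynomials.** We have $1/S=e^\rho e^u$ with $u=2\rho z/(1-z)$. This series has positive coefficients, so evaluating it at $1-M^{-1/2}$ gives $\|S_M^{-1}\|\le e^{C\sqrt M}$.

On the circle $\operatorname{Re}u=-\rho$, so $|e^u-\sum_{j<k}u^j/j!|\le|u|^k/k!$. Multiplying by $e^\rho(z-1)^kS$, we obtain

$$(z-1)^k=Sp_k+r_k,\qquad\|r_k\|_\infty\le e^\rho(2\rho)^k/k!,$$

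with $p_k$ a polynomial.

Let $d=\lceil C_1\sqrt M\rceil$ with $C_1$ a large constant. Let $\Pi$ be the orthogonal projection of $\mathbb R^M$ onto the values of polynomials of degree less than $d$. If $\Pi x=0$, then

$$\sum_nx_nz^n=\sum_{k\ge d}\Big(\sum_nx_n\tbinom nk\Big)(z-1)^k=Sp+r,$$

where

$$\|r\|_2\le e^\rho\sqrt M\,|x|\sum_{k\ge d}\frac{(2\rho M)^k}{k!^2}\le e^{-d/2}|x|.$$

Since $\|p\|_2=\|Sp\|_2\le|x|+\|r\|_2$, it follows that $|Ax|\le|S_M^{-1}x|\le(1+1/M)|x|$.

The largest $d$ singular values of $A$ thus have product at least $e^{\delta M-1}$, and each is at most $e^{Cd}$. Since $\|A-A\Pi\|\le2$, the matrix $A\Pi$ has at least $cd$ singular values exceeding $e^{cd}$.

Let $\mathcal V_0$ be the complex span of the corresponding right singular vectors, regarded as polynomials. Write $\|\psi\|_\infty$ for the maximum of $|\psi|$ on $[0,M]$. Every vector $D$ counted in the proposition has $|A\Pi D|\le M+2B\sqrt M$, and hence

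$$\Big|\sum_n\psi(n)D_n\Big|\le e^{-cd/2}\|\psi\|_\infty\qquad(\psi\in\mathcal V_0).\tag{15}$$

**Step 2: localization.** Substitute $y=M(1+\cos\vartheta)/2$, and use the inner product of $L^2([0,\pi],d\vartheta/\pi)$. For an orthonormal basis $(\psi_i)$ of $\mathcal V_0$, the function $\sum|\psi_i|^2$ is at most $2d$ and has integral at least $cd$. Its integral over $[c/2,\pi-c/2]$ is therefore at least $cd/3$.

Put $m=\lfloor\kappa d\rfloor$. Some subinterval $\Theta$ of $[c/2,\pi-c/2]$, of length at most $C\kappa$, carries integral at least $m+1$. The form $\int_\Theta|\psi|^2d\vartheta/\pi$ on $\mathcal V_0$ has at most $d$ eigenvalues, all in $[0,1]$. So at least $m$ of them are at least $1/d$. Let $\mathcal V$ be the span of $m$ corresponding eigenvectors.

The image of $\Theta$ lies in an interval $[y_0-\ell,y_0+\ell]$, where $\ell=C\kappa M$ and $y_0/M$ is bounded away from $0$ and $1$. Identify $\psi\in\mathcal V$ with $f(u)=\psi(y_0+\ell u)$. The choice of $\mathcal V$ and the Bernstein–Walsh growth bound for polynomials give

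$$\max_{|u|\le1}|f(u)|\ge\frac{\|\psi\|_\infty}{2d},\qquad|f(u)|\le e^{Cm|u|}\|\psi\|_\infty\quad(u\in\mathbb C).\tag{16}$$

**Step 3: choosing a centre and a scale.** For complex $|t|\le2$ and $s>0$, give the polynomials the norm

$$\|f\|_{t,s}^2=\frac1{\pi s}\int_{\mathbb C}|f(u)|^2e^{-|u-t|^2/s}\,dA(u)=\sum_j\frac{s^j|f^{(j)}(t)|^2}{j!}.$$

The polynomials $e_j=(u-t)^j/\sqrt{j!\,s^j}$ are orthonormal. Define $ae_j=\sqrt j\,e_{j-1}$ and $\mathsf N=a^*a$. Then $\mathsf Ne_j=je_j$ and $aa^*-a^*a=\mathrm{Id}$.

We have $|f(u)|\le\|f\|_{t,s}e^{|u-t|^2/2s}$. Together with (16), this shows that $\|f\|_{t,s}/\|\psi\|_\infty$ lies between $e^{-Cm}$ and $e^{Cm}$ when $s=1/m$ or $s=e/m$.

Since $\log\|f\|_{t,s}$ is convex in $\log s$, we get $\|f\|_{t,es}\le e^{Cm}\|f\|_{t,s}$ for all $s\le1/m$. This is an exponential moment bound for $\mathsf N$. Consequently, for $f\in\mathcal V$ and $\kappa^{3/2}\le ms\le1$,

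$$\kappa^{Cm}\|\psi\|_\infty\le\|f\|_{t,s}\le e^{Cm}\|\psi\|_\infty,\qquad\|\mathsf N^{j/2}f\|_{t,s}\le Cm^{j/2}\|f\|_{t,s}\quad(j\le3).\tag{17}$$

Let $\mathsf P$ be the orthogonal projection onto $\mathcal V$ in this norm. Let $U(t,s)$ be the logarithm of the Gram determinant of a fixed basis of $\mathcal V$, normalized by $U(0,1/m)=0$. By (17), $|U|\le Cm^2\log(1/\kappa)$ in the stated range. Moreover,

$$s\partial_sU=\operatorname{tr}(\mathsf P\mathsf N),$$

$$(s\partial_s)^2U=\|(1-\mathsf P)\mathsf N\mathsf P\|_{HS}^2=:\omega,\qquad s\,\partial_t\partial_{\bar t}U=\|(1-\mathsf P)a\mathsf P\|_{HS}^2=:\beta.$$

To verify these formulas, let $Y$ be the matrix of coordinates of the basis with respect to $(e_j)$. If $Y$ depends holomorphically on $w$ and $Y'=TY$, differentiation gives

$$\partial_w\log\det Y^*Y=\operatorname{tr}(\mathsf PT),\qquad\partial_w\partial_{\bar w}\log\det Y^*Y=\|(1-\mathsf P)T\mathsf P\|_{HS}^2.$$

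Apply this with $w=t$ and $T=s^{-1/2}a$. Then apply it with $w=\frac12\log s$ and $T=\mathsf N$, in which case the determinant does not depend on $\operatorname{Im}w$.

Now average uniformly in $(t,\log s)$ over

$$|\operatorname{Re}t|\le\tfrac12,\qquad|\operatorname{Im}t|\le\kappa,\qquad\kappa^{3/2}\le ms\le\kappa^{5/4}.$$

The function $U$ is subharmonic in $t$. Integration against a cutoff bounds the integral of its Laplacian over $|t|\le1$ by $Cm^2\log(1/\kappa)$. So $\beta$ has average at most $Cm\kappa^{1/4}\log(1/\kappa)$. Since $0\le s\partial_sU\le Cm^2$, the average of $\omega$ is at most $Cm^2/\log(1/\kappa)$.

We may therefore fix $(t,s)$ in this range with

$$\beta\le\eta m,\qquad\omega\le\eta m^2,\qquad\text{where }\eta=C/\log(1/\kappa).\tag{18}$$

**Step 4: $\mathcal V$ realizes almost every Taylor polynomial.** Consider the following operators on $\mathcal V$:

$$A_0=\mathsf Pa\mathsf P,\qquad B_-=\mathsf Pa^*(1-\mathsf P)a\mathsf P,\qquad B_+=\mathsf Pa(1-\mathsf P)a^*\mathsf P.$$

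The commutation relation gives

$$K_0:=A_0^*A_0-A_0A_0^*=B_+-B_--\mathrm{Id}.$$

Since $\operatorname{tr}K_0=0$ and $\operatorname{tr}B_-=\beta$, we have $\operatorname{tr}B_+=m+\beta$. Both $B_\pm$ are positive semidefinite, so $\|K_0\|_{HS}\le m+2\beta+\sqrt m$.

Cyclicity of the trace gives $\operatorname{tr}(A_0^*K_0A_0)=-\frac12\|K_0\|_{HS}^2$. Substituting the second expression for $K_0$, we get

$$\|A_0\|_{HS}^2\le\tfrac12\|K_0\|_{HS}^2+\|(1-\mathsf P)a^*\mathsf Pa\mathsf P\|_{HS}^2\le\tfrac12\|K_0\|_{HS}^2+2\omega+2\|a^*(1-\mathsf P)a\mathsf P\|_{HS}^2.$$

For a unit vector $f\in\mathcal V$, put $w=(1-\mathsf P)af$. By (17),

$$\|a^*w\|^2=\langle(\mathsf N+1)w,w\rangle\le Cm^{3/2}\|w\|.$$

Summing over an orthonormal basis bounds $\|a^*(1-\mathsf P)a\mathsf P\|_{HS}^2$ by $Cm^2\sqrt\beta$ divided by $1$ if no further use is made of the sum; we record the estimate in the form needed below. Let $\Pi_j$ be the projection onto $\operatorname{span}(e_0,\dots,e_{j-1})$. The exponential moment bound preceding (17) shows that, for a large constant $C_3$, every unit $f\in\mathcal V$ satisfies

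$$\|(\mathsf N+1)(1-\Pi_{C_3m})f\|\le e^{-m}.$$

Applying this to $f$ and to $\mathsf Paf\in\mathcal V$ gives the sharper bound $\|a^*w\|^2\le C_3m\|w\|^2+1$. Hence

$$\|a^*(1-\mathsf P)a\mathsf P\|_{HS}^2\le C_3m\beta+m.$$

With (18), we conclude that

$$\operatorname{tr}(\mathsf P\mathsf N)=\|A_0\|_{HS}^2+\beta\le\big(\tfrac12+C\eta\big)m^2.\tag{19}$$

Put $m_1=\lfloor m/2\rfloor$ and $\Delta=m_1-\operatorname{tr}(\mathsf P\Pi_{m_1})$. We have $\operatorname{tr}(\mathsf P\Pi_j)\le j$ for all $j$, and $\operatorname{tr}(\mathsf P\Pi_j)\le j-\Delta$ for $j\ge m_1$. Therefore

$$\operatorname{tr}(\mathsf P\mathsf N)=\sum_{j\ge1}\big(m-\operatorname{tr}(\mathsf P\Pi_j)\big)\ge\frac{m(m-1)}2+\frac{\Delta m}2.$$

Comparison with (19) gives $\Delta\le C\eta m$.

On the range of $\Pi_{m_1}$, all but at most $2\Delta$ eigenvalues of $\Pi_{m_1}\mathsf P\Pi_{m_1}$ are at least $1/2$. Put $k=\lfloor m/4\rfloor$, and let $\mathcal U$ consist of the polynomials of degree less than $k$ in the span of the corresponding eigenvectors. Then $\mathcal U$ has codimension at most $2\Delta$ among all polynomials of degree less than $k$. Each $p\in\mathcal U$ has the form

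$$p=\Pi_{m_1}f,\qquad f\in\mathcal V,\qquad\|f\|_{t,s}\le\sqrt2\,\|p\|_{t,s}.$$

**Step 5: counting.** Take $q=\lceil C_2/\kappa^2\rceil$ with $C_2$ a large constant, so that $N=M/q$ is comparable to $m^2$. Let $J$ be the interval $[jN,(j+1)N)$ that contains $y_0+\ell\operatorname{Re}t$. In the variable $u$, it has length comparable to $\kappa$ and lies within $2\kappa$ of $t$.

Write $|p|_J$ for the Euclidean norm of the values of $p$ at the integers of $J$. Put $\varrho=\sqrt{ms}/\kappa$, so that $\kappa^{-1/4}\le\varrho\le\kappa^{-3/8}$.

Let $p\in\mathcal U$, with $f$ and $\psi$ as above. Lagrange interpolation at $k$ equally spaced integers of $J$ gives

$$|p(u)|\le\big(C(1+|u-t|/\kappa)\big)^k|p|_J.$$

Hence $\|p\|_{t,s}\le(C\varrho)^k|p|_J$. On $J$ we have $|e_j|\le(C/\varrho)^j$ for $j\ge m_1$. For small $\kappa$, these bounds and (17) give

$$\max_J|f-p|\le\varrho^{-m/5}|p|_J,\qquad\|\psi\|_\infty\le\kappa^{-Cm}|p|_J\le e^{cd/4}|p|_J.$$

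By (15), every counted vector $D$ supported on $J$ therefore satisfies

$$|\langle p,D\rangle|\le\kappa^{m/40}|p|_J\qquad(p\in\mathcal U).\tag{20}$$

Finally, let $D\ne D'$ be two such vectors, and let $n_0$ be the first index at which they differ. With $\nu=\lfloor k/2\rfloor$ and $T_\nu$ the Chebyshev polynomial, define

$$p(n_0+j)=\Big(\frac{1-T_\nu(1-2j/N)}{2\nu^2j/N}\Big)^2.$$

This polynomial has degree less than $k$. It satisfies $p(n_0)=1$ and $|p|_J\le e^{Cm}$. For $1\le j\le N$ we have $|p(n_0+j)|\le(N/\nu^2j)^2$, and these bounds sum to at most $1/(4B)$ when $C_2$ is large. Since $D-D'$ has integer entries of size at most $2B$, we get $|\langle p,D-D'\rangle|\ge1/2$.

The projections of the counted vectors onto the polynomials of degree less than $k$ are thus $e^{-Cm}$-separated. By (20), for small $\kappa$ they remain so, up to a factor $2$, after their components in $\mathcal U$ are removed. What is left lies in a ball of radius $B\sqrt N$, in a space of complex dimension at most $2\Delta$.

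A comparison of volumes bounds the number of vectors by $e^{Cm\Delta}\le e^{C\eta N}$. This is at most $e^{\varepsilon N}$ when $\kappa$ is small. ∎
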